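\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\head}[1]{\vspace{0.3cm}\noindent{\bf #1}}

\begin{document}

\title{POISSON STRUCTURES IN $\R^3$: THE GENERAL SOLUTION AT ZEROS AND IN THE LARGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solution $J=\mu\nabla\Psi$ of the Jacobi equation in $\R^3$ is extended to zeros of $J$ and to large domains. Every smooth Poisson structure is a limit, in all H\"older norms below the Lipschitz norm, of structures that have this form near every point. A structure whose zeros have finite multiplicity has this form on every ball if and only if it has no closed transversal. For analytic structures without a common factor, the only obstruction is formal. The distance from any structure to those of this form is computed, and bi-Hamiltonian systems are discussed.
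\end{abstract}

\section*{1. Introduction.}

The Hamiltonian description of three-dimensional systems rests on the solutions of the Jacobi equation. Special families with global Casimir functions have been studied by Hern\'andez-Bermejo \cite{HB}. G\"urses and Zheltukhin \cite{GZ} (see also \cite{AGZ}) proposed the general solution. Write a skew-symmetric matrix as $J^{ij}=\epsilon^{ijk}J_k$, and identify it with the vector field $J=(J_1,J_2,J_3)$ and with the form $\omega=J\cdot dx$. The Jacobi equation becomes
\begin{equation}\label{jac}
J\cdot{\rm curl}\,J=0,\qquad\mbox{that is,}\qquad \omega\wedge d\omega=0,
\end{equation}
and their solution is
\begin{equation}\label{sol}
J=\mu\nabla\Psi .
\end{equation}

Their proof uses the Frobenius theorem, so it applies near a point where $J\neq0$. At such points the regularity assumption has since been lowered \cite{Yao}. At a zero, (\ref{sol}) can fail (Example 1). The best positive results there are local. They are due to Malgrange \cite{Mal} for analytic forms and to Moussu \cite{Mou} for smooth forms with a zero of finite multiplicity. Other local normal forms require a nonzero linear part \cite{Kup,DZ,Lor}. On bounded domains, (\ref{sol}) is classical for plane forms without zeros (Kamke's theorem, see \cite{HR}).

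In this work we treat arbitrary zero sets and large domains. Smooth means $C^\infty$. We call $J$ {\it Jacobian} on an open set if (\ref{sol}) holds there with smooth $\Psi$ and smooth $\mu>0$. A zero has {\it finite multiplicity} if the Taylor series of $J_1,J_2,J_3$ generate an ideal of finite codimension. Such a zero is isolated. A {\it transversal} is a piecewise smooth curve $\gamma$ with $\omega(\dot\gamma)>0$. We prove the following.
\begin{enumerate}
\item Every smooth Poisson structure can be modified near its zeros so that it becomes Jacobian near every point, with the single model $\Psi=\frac12(y_1^2+y_2^2-y_3^2)$, $\mu=1$. The modification is arbitrarily small in $C^\alpha$ for every $\alpha<1$, and in general cannot be small in $C^1$ (Theorem 1, Example 1).
\item If the zeros have finite multiplicity, then $J$ is Jacobian on every ball if and only if it has no closed transversal. This holds if and only if $J$ is a limit of polynomial Poisson structures (Theorem 2, Corollary 1).
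\item An analytic $J$ whose components have no common factor is Jacobian on every ball if and only if (\ref{sol}) holds formally at each zero (Theorem 3). In this and the previous statement, balls cannot be replaced by $\R^3$ (Example 2).
\item For every continuous $J$, the uniform distance to the fields (\ref{sol}) equals the largest margin by which a closed curve is transversal (Theorem 4).
\end{enumerate}

The geometry behind these statements is simple. If (\ref{sol}) holds, then $\Psi$ is strictly monotone along each transversal, so no transversal closes up. Inside the set where $|J|$ is small, closed transversals can be pushed away from the zeros. Outside that set they survive small perturbations.

The tools come from foliation theory. Theorem 1 uses the theorems of Mather and Thurston on Haefliger's classifying space. The proof of Theorem 2 carries the tree-like leaf space of Haefliger and Reeb \cite{HR} across the zeros. Theorem 3 combines Malgrange's theorem with Haefliger's theorem on analytic foliations. Theorem 4 is a short deduction from the theory of time functions \cite{FS,BS}, in the spirit of Sullivan's duality \cite{Sul}. To our knowledge, the four statements above are new.

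\section*{2. Local Solution.}

A form satisfying (\ref{jac}) is called integrable. It remains integrable when multiplied by a function. A change of coordinates acts on the Poisson matrix by transforming $\omega$ as a form and multiplying it by a nowhere vanishing function.

A co-oriented {\it Haefliger structure} on a space $X$ consists of continuous functions $f_i$ on the sets of an open cover, related by $f_i=\gamma_{ij}\circ f_j$. Here the $\gamma_{ij}$ are germs of increasing smooth diffeomorphisms of $\R$, locally independent of the point of $X$, which satisfy the cocycle condition. The local Casimirs of a nowhere vanishing Poisson structure give an example. We use three known facts.
\begin{itemize}
\item[(H1)] Every such structure on a polyhedron is induced by a map to a classifying space $B\Gamma$ \cite{Hae71}.
\item[(H2)] The space $B\Gamma$ is $2$-connected \cite{Hae71,Mat,Thu74}.
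\item[(H3)] A structure on an $n$-manifold $X$ has a {\it graph} \cite{Hae58,Hae71}. This is an $(n+1)$-manifold $E$ with a submersion $E\to X$, a co-oriented foliation transverse to the fibres, and a continuous section $\sigma$ that induces the structure. The section is smooth where the $f_i$ are smooth. If all the data are analytic, so is the graph.
\end{itemize}

\head{Lemma 1.} {\it Let $U\subset\R^3$ be open, and let $A\subset U$ be a closed subset that is a $3$-manifold with smooth boundary. Let $A_0$ be closed in $U$ and contained in the interior of $A$. Let $\omega$ be integrable and nowhere zero near $A$. Then there is an integrable form $\omega'$ on $U$, equal to $\omega$ near $A_0$, which is locally $u\,df$ with $u>0$ and $f$ a Morse function.}

\head{Proof.} By (H1), the foliation $\omega=0$ on $A$ is induced by a map $A\to B\Gamma$. The pair $(U,A)$ can be triangulated with simplices of dimension at most $3$. By (H2), the map extends over these simplices one at a time. We obtain a Haefliger structure on $U$ extending the foliation of $A$.

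Let $E$ and $\sigma$ be its graph and section. Let $\theta$ be a nowhere vanishing form defining the co-oriented foliation of $E$. Near $A_0$, the section is smooth and $\sigma^*\theta$ is a positive multiple of $\omega$.

The $1$-jets of maps $U\to E$ that are tangent to the foliation form a submanifold of codimension $3$. By smooth approximation and Thom's transversality theorem, we can change $\sigma$ away from $A_0$ into a smooth map whose $1$-jet is transverse to this submanifold. (This step is standard; compare \cite[Proposition 2.1]{LM}.) Then $\sigma^*\theta$ is locally $u\,df$ with $u>0$ and $f$ Morse. Multiplying by a suitable positive function gives $\omega'$. $\Box$

\head{Lemma 2.} {\it In Lemma 1 one can also require that, near each of its zeros, the Poisson structure defined by $\omega'$ is
\begin{equation}\label{model}
\nabla q,\qquad q={\textstyle\frac12}(y_1^2+y_2^2-y_3^2),
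\end{equation}
in suitable coordinates $y$.}

\head{Proof.} We first remove the zeros with definite Hessian by inserting a Reeb component. In cylindrical coordinates $(\rho,\varphi,y_3)$ put
$$F=(\rho^2-1)^2+y_3^2,\qquad \alpha=dF+b(F)\,d\varphi,$$
where $b$ is smooth, $b(0)>0$, and $b=0$ on $[\frac12,\infty)$.

Since $\rho>0$ on $\{F\le\frac12\}$, the form $\alpha$ is smooth. It is integrable because it is written in terms of the two functions $F$ and $\varphi$. The critical set of $F$ consists of the circle $\{F=0\}$ and the origin. On that circle $\alpha=b(0)\,d\varphi\neq0$. Off the circle and the axis, $dF$ and $d\varphi$ are independent. So the origin is the only zero of $\alpha$. Near it $\alpha=dF$, and $F=1-2\rho^2+y_3^2+\rho^4$ has a nondegenerate indefinite Hessian.

We have $y\cdot\nabla F\ge2F-2$. Hence $\{F\le2\}$ is a ball, and near its boundary $\alpha=dF$ defines a foliation by parallel spheres. A zero of $\omega'$ with definite Hessian also lies in a small ball with this boundary behaviour. We choose these balls disjoint from each other and from $A_0$. On each of them we replace $\omega'$ by a copy of $\pm\alpha$, multiplied by a positive function so that the two forms agree near the boundary.

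All zeros are now indefinite. By the Morse lemma, near each zero the Poisson structure is $m\nabla q$ in some coordinates, with $m\ne0$. Multiplying by a positive function makes $m$ constant near each zero. The change of coordinates $y\mapsto y/m$ then makes $m=1$. $\Box$

\vspace{0.3cm}
The structure (\ref{model}) is the linear Poisson structure of $sl(2,\R)$. Below, $|DJ|$ denotes the operator norm of the derivative.

\head{Theorem 1.} {\it Let $J$ be any smooth Poisson structure on an open set $U\subset\R^3$, and let $\varepsilon>0$. There is a smooth Poisson structure $J_\varepsilon$ on $U$ such that:
\begin{itemize}
\item[(a)] $J_\varepsilon=J$ wherever $|J|\ge\varepsilon$;
\item[(b)] $|J_\varepsilon-J|\le\varepsilon$ and $|DJ_\varepsilon|\le(1+\varepsilon)|DJ|+\varepsilon$ on $U$;
\item[(c)] near each of its zeros $J_\varepsilon$ is isomorphic to (\ref{model}), so that $J_\varepsilon$ is Jacobian near every point of $U$.
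\end{itemize}
As $\varepsilon\to0$, we have $J_\varepsilon\to J$ in $C^\alpha_{\rm loc}$ for all $\alpha<1$ and in $W^{1,p}_{\rm loc}$ for all $p<\infty$.}

\head{Proof.} Since $\int_0^1 ds/s=\infty$, there are $\delta>0$ and a smooth function $\phi$ with
$$\phi=0\ \mbox{ on }[0,\delta],\qquad \phi=1\ \mbox{ on }[\varepsilon/2,\infty),\qquad 0\le s\phi'(s)\le\varepsilon .$$
Put $\chi=\phi(|J|)$. Then
\begin{equation}\label{cut}
|\chi J-J|\le\varepsilon/2,\qquad |D(\chi J)|\le(1+\varepsilon)|DJ| .
\end{equation}
Choose a regular value $\delta'\in(0,\delta)$ of $|J|$. Apply Lemmas 1 and 2 with $A=\{|J|\ge\delta'\}$ and $A_0=\{|J|\ge\delta\}$. We obtain a Poisson structure $K$ on $U$ that equals $J$ near $A_0$ and has only zeros of the form (\ref{model}). In particular $\chi K=\chi J$, and $\chi$ vanishes near the zeros of $K$.

Take a locally finite partition of unity $(\rho_j)$ on $\{|J|<\varepsilon\}$, with compact supports, such that each $\rho_j$ is constant near each zero of $K$. Put $\lambda=\sum c_j\rho_j$, with $c_j>0$ so small that the series converges in $C^\infty(U)$ and
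$$|\lambda K|\le\varepsilon/2,\qquad |D(\lambda K)|\le\varepsilon .$$
Define
$$J_\varepsilon=(\chi+\lambda)K=\chi J+\lambda K .$$
This is a multiple of $K$, so it is Poisson. Property (a) is clear, and (b) follows from (\ref{cut}). The factor $\chi+\lambda$ is positive everywhere and constant near each zero of $K$. A constant factor in (\ref{model}) is removed by rescaling, which gives (c).

By (b), the $J_\varepsilon$ converge uniformly with locally bounded derivatives, hence in $C^\alpha_{\rm loc}$. Also, almost everywhere, $|DJ_\varepsilon-DJ|$ is at most $(2+\varepsilon)|DJ|+\varepsilon$ on $\{|J|<\varepsilon\}$ and is zero elsewhere. Since $DJ=0$ almost everywhere on $\{J=0\}$, dominated convergence gives the last assertion. $\Box$

\head{Example 1.} Consider the linear Poisson structure
\begin{equation}\label{focus}
J=(x_1-x_2,\;x_1+x_2,\;0).
\end{equation}
The circles around the $x_3$-axis are closed transversals, so (\ref{sol}) fails in every neighbourhood of the origin.

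It also fails for every Poisson structure $J'$ that is $C^1$-close to $J$ near the origin. Indeed, the implicit function theorem gives a point where $J'_1=J'_2=0$. There (\ref{jac}) reads $J'_3\,({\rm curl}\,J')_3=0$, and $({\rm curl}\,J')_3$ is close to $2$. So this point is a zero of $J'$, at which $DJ'$ is not symmetric and has rank at least $2$. (This is Kupka's stability argument \cite{Kup}.) But at a zero of $\mu\nabla\Psi$ the derivative is symmetric if $\nabla\Psi=0$, and has rank at most $1$ if $\mu=0$. Thus the convergence in Theorem 1 cannot be improved to $C^1$.

\head{Remark 1.} The zeros in Theorem 1 cannot in general be removed. The structure $J=-x$ of the Euler top has nonzero degree on the unit sphere, so every continuous field close to it has a zero.

\head{Remark 2.} The analogue of Theorem 1 for integrable forms is false in $\R^4$. Let $\omega_0$ define a foliation of $S^3$ with nonzero Godbillon--Vey number \cite{Thu72}. Let $\omega$ be its radial pull-back, multiplied by $e^{-1/|x|^2}$. Suppose that $\omega'$ equals $\omega$ near $S^3$, has isolated zeros, and is locally $u\,df$ with $u>0$. A partition of unity gives a smooth form $\eta$ with $d\omega'=\eta\wedge\omega'$. Then $d\eta\wedge\omega'=0$, so $d\eta\wedge d\eta=0$. By Stokes' theorem the Godbillon--Vey number $\int_{S^3}\eta\wedge d\eta$ vanishes, a contradiction.

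\section*{3. Global Solution.}

In Lemmas 3--5, $\omega$ is a nowhere vanishing integrable form {\it without closed transversals} on a connected manifold $M$ of any dimension. We use the standard fact that a transversal preceded or followed by a path in a leaf can be deformed into a transversal with the same endpoints \cite{CL}.

A {\it defining germ} of a leaf $L$ is a germ along $L$ of a smooth function $g$ with $g|_L=0$ and $dg=\nu\omega$, $\nu>0$.

\head{Lemma 3.} {\it Every leaf $L$ meets each transversal at most once, is a closed hypersurface, and has a defining germ. Any two defining germs of $L$ differ by composition with an increasing diffeomorphism germ of $(\R,0)$.}

\head{Proof.} Two intersections with a transversal would give a closed transversal. So $L$ contains at most one plaque of each flow box, and is closed. Nontrivial holonomy along $L$ would bring a nearby leaf twice to one transversal. Hence a local first integral at a point of $L$ continues along $L$ to a single-valued germ. This germ is determined by its restriction to a transversal. $\Box$

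\vspace{0.3cm}
The next lemma is a form of Kamke's theorem. We include a proof because we reuse its last step.

\head{Lemma 4.} {\it On every relatively compact open set of $M$ there is a smooth function $\Psi$ with $d\Psi=\nu\omega$, $\nu>0$.}

\head{Proof.} Fix a relatively compact open set $W$ and a point $p\in W$. Let $I$ be the set of endpoints of transversals that start on the leaf of $p$. It is an open union of leaves and does not contain $p$. In a flow box with transverse coordinate $t$, it is empty, or everything, or of the form $\{t>t_0\}$. Hence $N=\partial I$ is a closed union of leaves, contains $p$, and has at most one plaque in each flow box.

Choose a defining germ for each leaf of $N$. These germs give a function $g$ on a neighbourhood $V$ of $N$ with $dg=\nu\omega$, $\nu>0$. After shrinking $V$, we have $\{g=0\}=N$ and $\{g>0\}=I\cap V$.

Take an open set $V_1\supset N$ with $\overline{V_1}\subset V$. On the compact set $\overline W\cap\partial V_1$ we have $|g|>c$ for some $c>0$. Let $\kappa$ be smooth and nondecreasing, equal to $0$ below $-c$ and to $1$ above $c$, with $\kappa'(0)>0$. Put $\Psi_p=\kappa(g)$ on $V_1$, and let $\Psi_p$ be the indicator function of $I$ elsewhere. Then $\Psi_p$ is smooth on $W$, and $d\Psi_p=\nu_p\omega$ with $\nu_p\ge0$ and $\nu_p(p)>0$. A finite sum of such functions has $\nu>0$ on any given compact subset of $W$. $\Box$

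\vspace{0.3cm}
Removing small balls around the zeros and applying Lemma 4 does not solve our problem. Several leaves may meet at one zero, and their first integrals must match there to infinite order. We now arrange this.

For a defining germ $g$ of $L$ and small $s$, let $L_g(s)$ be the leaf through the point where $g=s$ on a short transversal through $L$. As a germ in $s$, this does not depend on the transversal.

\head{Definition 1.} {\it Defining germs $g$ of $L$ and $g'$ of $L'$ agree above if $L_g(s)=L'_{g'}(s)$ for all small $s>0$. The leaves $L$ and $L'$ are linked above if they have such germs. Agreeing below and being linked below are defined in the same way with $s<0$.}

\vspace{0.3cm}
By Lemma 3, if $L$ and $L'$ are linked above, then every defining germ of $L$ agrees above with some defining germ of $L'$. So being linked above is an equivalence relation, and so is being linked below.

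\head{Lemma 5.} {\it Let $M$ be simply connected.
\begin{itemize}
\item[(a)] One can choose a defining germ $g_L$ for every leaf so that $g_L$ and $g_{L'}$ agree above (below) whenever $L$ and $L'$ are linked above (below).
\item[(b)] No transversal joins two leaves that are connected by a finite chain of links.
\end{itemize}}

\head{Proof.} A leaf $L$ is a closed two-sided hypersurface, so it separates $M$ into a positive side $M_L^+$ and a negative side $M_L^-$. A transversal cannot leave $M_L^+$. Since $L'_{g'}(s)$ accumulates on $L'$ as $s\to0$, we have two rules.
\begin{itemize}
\item A leaf $L'\ne L$ linked to $L$ above lies in $M_L^+$. One linked to $L$ below lies in $M_L^-$.
\item Two linked leaves, both different from $L$, lie on the same side of $L$.
\end{itemize}

(a) Form a graph whose vertices are the classes of the two equivalence relations. Each leaf is an edge joining its upper class to its lower class. By the two rules, a path that starts at the upper vertex of $L$ and avoids the edge $L$ consists of leaves in $M_L^+$. It therefore cannot reach the lower vertex of $L$. So the graph has no cycles.

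In each component, choose the germ on one edge and proceed outwards. At each vertex, give every new edge a germ that agrees, on the corresponding side, with the germ of the edge by which the vertex was reached.

(b) Suppose a transversal goes from $L_0$ to $L_k$, and let $L_0,\dots,L_k$ be a shortest chain of links. Its leaves are distinct, its links alternate between above and below, and $k\ge1$ by Lemma 3. We have $L_k\subset M^+_{L_0}$, so by the two rules the first link is above. Hence $L_0\subset M^+_{L_1}$. On the other hand, either $k=1$, or the second link is below and $L_k\subset M^-_{L_1}$. In both cases the transversal leaves $M^+_{L_1}$, which is impossible. $\Box$

\head{Theorem 2.} {\it Let $J$ be a smooth Poisson structure on $\R^3$ whose zeros have finite multiplicity. Then $J$ is Jacobian on every ball if and only if it is Jacobian near each zero and has no closed transversal.}

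\head{Proof.} Necessity is clear. For sufficiency, let $Z$ be the zero set. It is discrete, so $M=\R^3\setminus Z$ is simply connected. Fix germs $g_L$ as in Lemma 5(a).

{\it Step 1: the leaves near a zero.} Near $z\in Z$ write $\omega=u\,df$, with $u>0$ and $f(z)=0$. The function $f$ has finite Milnor number, so it is a polynomial in suitable coordinates \cite{Tou}. In a small closed ball $B$ around $z$ we have the following standard picture \cite{Mil}. The set $\{f=0\}\setminus\{z\}$ consists of finitely many {\it sheets} $C$, possibly none. They are punctured cones over disjoint circles in $\partial B$. The components $R$ of $B\setminus\{f=0\}$ correspond to the regions into which these circles cut $\partial B$. For small $s$ with the sign of $f$ on $R$, the set $R\cap\{f=s\}$ is connected, so it lies in one leaf.

Let $L(C)$ be the leaf containing the sheet $C$. Along $C$ we have $g_{L(C)}=h_C(f)$, where $h_C$ is an increasing diffeomorphism germ of $(\R,0)$.

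Suppose that $C$ and $C'$ bound the same $R$, say with $f>0$ on $R$. The leaves containing $R\cap\{f=s\}$ show that $L(C)$ and $L(C')$ are linked above. So their chosen germs agree above. Different small values of a defining germ give different leaves, and therefore
$$h_C(s)=h_{C'}(s)\qquad\mbox{for small }s>0 .$$
Call this common one-sided germ $h_R$. The case $f<0$ is the same.

Since $\partial B$ is connected, any two sheets are joined by a sequence of sheets in which consecutive ones bound a common $R$. This has two consequences. All the $L(C)$ are connected by chains of links, and all the $h_C$ have the same Taylor series.

Define $g_z$ near $z$ to be $h_R(f)$ on each $R$, and $0$ on $\{f=0\}$. If $h$ is one of the $h_C$, then on each $R$ the difference $g_z-h(f)$ is a function of $f$ that is flat at $0$. Hence $g_z$ is smooth. For the same reason, the functions $h_R'(f)$ fit together into a smooth positive function. Thus $dg_z=\nu\omega$ with $\nu>0$ smooth, and $g_z=g_{L(C)}$ along each sheet $C$. If there are no sheets, put $g_z=f$.

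{\it Step 2: singular leaves are closed.} Consider the equivalence relation on $\R^3$ generated by lying in the same leaf and by joining each zero to its sheets. Let $N$ be the class of a point $p$. Any two leaves in $N$ are connected by a chain of links. By Lemma 5(b), $N$ meets each transversal at most once. So it has at most one plaque in each flow box of $M$.

Now consider a zero $z$. For each $R$, fix a short transversal crossing a sheet that bounds $R$. It meets that sheet and all the levels $R\cap\{f=s\}$ with $s$ small. So $N$ contains at most one of these sets. If there are no sheets, use instead a short ray from $z$ on which $f$ is monotone; in this case $z\in N$ means $N=\{z\}$. It follows that, near $z$, the set $N$ equals $\{f=0\}$ if $z\in N$ and is empty otherwise.

Hence $N$ is closed in $\R^3$. The germs $g_L$ and $g_z$ along $N$ are compatible, so they extend to one smooth function $g$ on a neighbourhood $V$ of $N$. After shrinking $V$, we have $\{g=0\}=N$ and $dg=\nu\omega$ with $\nu>0$ smooth.

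{\it Step 3: summation.} Let $W$ be an open ball containing $p$. Choose $V_1$, $c$ and $\kappa$ as in the proof of Lemma 4. The form equal to $\kappa'(g)\,dg$ on $V_1\cap W$, and to zero on the rest of $W$, is smooth and closed. It equals $\nu_p\omega$, where $\nu_p\ge0$ is smooth and $\nu_p(p)>0$. This holds for every $p\in W$, including the zeros.

Given a smaller closed ball, a finite sum of these forms is a closed form $\nu\omega$ with $\nu>0$ on that ball. By the Poincar\'e lemma it equals $d\Psi$. Put $\mu=1/\nu$. $\Box$

\vspace{0.3cm}
The local hypothesis can be dropped by using a theorem of Moussu \cite{Mou}: {\it a smooth integrable germ on $\R^3$ with a zero of finite multiplicity, whose leaves have trivial holonomy, is of the form $u\,df$ with $u(0)\ne0$.} We use this theorem only in the next corollary. We also use Haefliger's theorem \cite{Hae58}: {\it a closed transversal of an analytic foliation of codimension one is not null-homotopic.}

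\head{Corollary 1.} {\it For a smooth Poisson structure $J$ on $\R^3$ whose zeros have finite multiplicity, the following are equivalent:
\begin{itemize}
\item[(i)] $J$ is Jacobian on every ball;
\item[(ii)] $J$ is a limit of polynomial Poisson structures, in $C^\infty$ on compact sets;
\item[(iii)] $J$ is a locally uniform limit of analytic Poisson structures;
\item[(iv)] $J$ has no closed transversal.
\end{itemize}}

\head{Proof.} For (i)$\Rightarrow$(ii), approximate $\mu$ and $\Psi$ by polynomials on larger and larger balls. The implication (ii)$\Rightarrow$(iii) is trivial.

For (iii)$\Rightarrow$(iv), note that a closed transversal bounds a singular disc that avoids the zeros. An analytic structure close to $J$ has no zeros near this disc and has the same closed transversal. This contradicts Haefliger's theorem.

If (iv) holds, the leaves have trivial holonomy, by the proof of Lemma 3. Moussu's theorem and Theorem 2 then give (i). $\Box$

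\vspace{0.3cm}
For analytic structures we can also allow curves of zeros. Malgrange's theorem \cite{Mal} states that {\it a holomorphic integrable germ is $u\,df$ with $u(0)\neq0$ in each of two cases: if its zero set has codimension at least $3$, or if that set has codimension at least $2$ and the germ has this form in formal power series.} For a real germ, normalizing $u(0)=1$ and taking real parts in $df=u^{-1}\omega$ gives a real solution.

\head{Theorem 3.} {\it Let $J$ be a real analytic Poisson structure on $\R^3$. Assume that at no point do the germs of $J_1,J_2,J_3$ have a common non-unit factor. Then $J$ is Jacobian on every ball if and only if (\ref{sol}) has a solution in formal power series at each zero. In particular, an analytic Poisson structure whose zeros have finite multiplicity is Jacobian on every ball.}

\head{Proof.} Necessity follows by taking Taylor series. Conversely, the hypothesis says that the complex zero set has codimension at least $2$ at each point, and it forces a formal $\mu$ to be a unit. At a zero of finite multiplicity the codimension is $3$. So in both cases Malgrange's theorem gives an open cover on whose sets $\omega=u_i\,df_i$, with $u_i>0$ and $f_i$ analytic.

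Near a point $x$ of an overlap we have $df_i=v_1\,df_j$ with $v_1>0$. Then $dv_1\wedge df_j=0$. The components of $df_j$ are coprime, so $dv_1=v_2\,df_j$ with $v_2$ analytic. Continuing, we get $dv_k=v_{k+1}\,df_j$ for all $k\geq 0$, where $v_0=f_i$. Put
$$\gamma(s)=\sum_{k\ge0}\frac{v_k(x)}{k!}\,(s-f_j(x))^k .$$
The formal series $w_k=v_k-\gamma^{(k)}(f_j)$ vanish at $x$ and satisfy $dw_k=w_{k+1}\,df_j$. By induction on the order of vanishing, they are all zero. So $f_i=\gamma(f_j)$. Restricting to a complex curve on which $f_j-f_j(x)=t^m$ shows that $\gamma$ converges. Moreover $\gamma'(f_j(x))>0$, and $\gamma$ is unique because $f_j$ is not constant. Thus the $f_i$ define an analytic Haefliger structure on $\R^3$.

Take its graph, as in (H3), and shrink it to a tubular neighbourhood of the section $\sigma$. This is a simply connected $4$-manifold with a nonsingular analytic foliation. By Haefliger's theorem it has no closed transversal. Lemma 4 gives a first integral $\Phi$, increasing along transversals and without critical points, near the image under $\sigma$ of any closed ball.

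The function $\Psi=\Phi\circ\sigma$ is locally $h_i(f_i)$, with $h_i$ smooth and $h_i'>0$. Hence $\omega=\mu\,d\Psi$ with $\mu=u_i/h_i'(f_i)$. These local expressions for $\mu$ agree, since $\omega\neq0$ on a dense set. $\Box$

\head{Example 2.} Balls cannot be replaced by $\R^3$, even for polynomial structures without zeros. The example is of a type known in the plane \cite{HR}. Let
$$J=(1-3x_1,\;1-x_1^2,\;0).$$
By Theorem 3, $J$ is Jacobian on every ball. Suppose that (\ref{sol}) held on $\R^3$ with $\Psi\in C^1$.

On the slab $|x_1|<1$ the leaves are the level sets of $G=(1+x_1)^2(1-x_1)e^{x_2}$, so $\Psi=\phi(G)$ there. Restrict to the $x_1$-axis. Near $x_1=1$ we have $G\sim4(1-x_1)$, which gives $\phi(s)=c+O(s)$ as $s\to0$. Near $x_1=-1$ this gives $\Psi=c+O((1+x_1)^2)$. So $\partial_1\Psi(-1,0,0)=0$, although $J_1=4$ at that point.

\section*{4. Distance to the General Solution.}

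We now measure the failure of (\ref{sol}), with no assumption on the zeros. For a continuous vector field $J$ on an open set $U\subset\R^3$, put
$$\delta_U(J)=\max\Big\{0,\ \sup_\gamma\,\min_\gamma\,J\cdot\tau\Big\}.$$
Here $\gamma$ runs over closed piecewise smooth curves in $U$, and $\tau$ is the unit tangent. Thus $\delta_U(J)=0$ exactly when there is no closed transversal.

We use the following case of a theorem of Bernard and Suhr \cite[Theorem 2]{BS}. {\it Let ${\cal C}$ be a field of convex cones, each empty or contained in an open half-space, whose union with the zero section is closed. Let ${\cal E}\supset{\cal C}$ be an open field of convex cones. If no closed piecewise smooth curve has its velocity in ${\cal E}$, then there is a smooth function $\Psi$ with $d\Psi>0$ on ${\cal C}$.}

\head{Theorem 4.} {\it For every continuous vector field $J$ on $U$,
\begin{equation}\label{dist}
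\inf_{\mu,\Psi}\ \sup_U|J-\mu\nabla\Psi|=\delta_U(J).
\end{equation}
The infimum is over smooth $\mu$ and $\Psi$, and is the same whether or not we require $\mu>0$. If $J$ has no closed transversal, then for every continuous function $\varepsilon>0$ there are smooth $\mu>0$ and $\Psi$ with $|J-\mu\nabla\Psi|<\varepsilon$ on all of $U$.}

\head{Proof.} Suppose that $\sup_U|J-\mu\nabla\Psi|<\min_\gamma J\cdot\tau$ for some $\gamma$. Then $\mu\nabla\Psi\cdot\tau>0$ along $\gamma$. So $\mu$ has constant sign on $\gamma$, and $\Psi$ is strictly monotone along a closed curve. This is impossible, which proves the inequality $\ge$ in (\ref{dist}).

Now let $0<\varepsilon'<\varepsilon$ be continuous functions such that no closed curve satisfies $J\cdot\tau>\varepsilon'$. Apply the quoted theorem to
$${\cal C}=\{v\ne0:\ J\cdot v\ge\varepsilon|v|\},\qquad {\cal E}=\{v:\ J\cdot v>\varepsilon'|v|\},$$
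and let $\Psi$ be the resulting function. We claim that at each point there is $m>0$ with $|J-m\nabla\Psi|<\varepsilon$.

Otherwise the open ball of radius $\varepsilon$ centred at $J$ is disjoint from the convex cone $\{m\nabla\Psi:m\ge0\}$. Separating them gives a unit vector $v$ with $v\cdot\nabla\Psi\le0$ and $J\cdot v\ge\varepsilon$. This contradicts $d\Psi>0$ on ${\cal C}$.

The condition on $m$ is convex and persists at nearby points. A partition of unity therefore gives a smooth $\mu>0$ with $|J-\mu\nabla\Psi|<\varepsilon$. Taking constants $\varepsilon>\varepsilon'>\delta_U(J)$ proves (\ref{dist}). Taking $\varepsilon'=\varepsilon/2$ proves the last statement. $\Box$

\head{Example 3.} For the structure (\ref{focus}) on the ball of radius $r$ about the origin, the distance (\ref{dist}) is exactly $r$. On a circle of radius $\rho$ around the $x_3$-axis we have $J\cdot\tau=\rho$, which gives the lower bound. It is attained by $\mu=1$ and $\Psi=\frac12(x_1^2+x_2^2)$. So this structure is a limit of locally Jacobian structures, by Theorem 1, but stays at a positive distance from the Jacobian ones.

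\section*{5. Bi-Hamiltonian Systems.}

The Hamiltonian system defined by $J$ and $H$ is $\dot x=\nabla H\times J$. It is {\it bi-Hamiltonian} if it also equals $\nabla\tilde H\times\tilde J$, where $\tilde J$ and $J+\tilde J$ are Poisson. The duality between $H$ and $\Psi$ observed in \cite{GZ} now extends across the zeros and to large domains.

\head{Corollary 2.} {\it Let $H$ be any smooth function on $\R^3$.
\begin{itemize}
\item[(a)] If $J$ satisfies the conditions of Theorem 2 or Theorem 3, then on every ball the system is bi-Hamiltonian and preserves a smooth positive density.
\item[(b)] For any smooth Poisson structure $J$, the system is a locally uniform limit of Hamiltonian systems with the same $H$ that have these two properties near every point.
\end{itemize}}

\head{Proof.} Where $J=\mu\nabla\Psi$, take $\tilde J=-\mu\nabla H$ and $\tilde H=\Psi$. Then $\nabla\tilde H\times\tilde J=\nabla H\times J$, and $J+\tilde J=\mu\nabla(\Psi-H)$ is Poisson. The density $1/\mu$ is preserved because $\nabla H\times\nabla\Psi$ has zero divergence. This proves (a), and (b) follows from Theorem 1. $\Box$

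\end{document}
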